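\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tF}{\tilde{\mathcal{F}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\MF}{\mathrm{MF}}
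\newcommand{\MC}{\mathrm{MC}}
\newcommand{\fd}{\mathrm{fd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Deformed preprojective algebras in closed four-manifolds]{Mirror functor for deformed preprojective algebras in closed symplectic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Lau and Tan showed that the bulk-deformed Maurer-Cartan algebra of the core of a plumbing of two-spheres is a deformed preprojective algebra. We prove this for every Lagrangian surface with positive nodes, with components of any genus, in every closed symplectic four-manifold. We determine the ranks in which bounding cochains exist. If the quiver is not Dynkin, the localized mirror functor identifies the category generated by the resulting branes with the category of matrix factorizations generated by finite-dimensional modules. If the quiver is wild, the superpotential is constant and this category does not depend on the ambient manifold.

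In all dimensions, we also remove the unobstructedness hypothesis from the Koszul duality theorem of Hong, Lau and Tan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The moment map equations that define Nakajima quiver varieties can be imposed for all dimension vectors at once, as relations in a path algebra. The resulting algebras are due to Crawley-Boevey and Holland.

\begin{defn}[\cite{CBH98}]
For a finite quiver $Q$ with vertex set $I$ and double $\bar Q$, a commutative ring $R$ and $\lambda\in R^I$, the deformed preprojective algebra is
\[
\Pi^\lambda:=R\bar Q\big/\langle r_v-\lambda_ve_v : v\in I\rangle,\qquad r_v:=e_v\Big(\sum_{a\in Q_1}[a,a^*]\Big)e_v .
\]
\end{defn}

Multiplicative versions of these algebras describe wrapped Fukaya categories of plumbings \cite{EL19}, and appear in the refined disc potentials of monotone immersed surfaces \cite{DET18}. The additive version arises from the localized mirror construction of \cite{CHL21}. Hu, Lau and Tan \cite{HLT24} obtained $\Pi^0$ as the Maurer-Cartan algebra of the core of a plumbing of two-spheres. For non-Dynkin plumbings, again with $\lambda=0$, Lau and Tan \cite{LT26} proved that the mirror functor is fully faithful on the category generated by the universal brane.

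The main theorem of Hong, Lau and Tan \cite[Theorem 1.3]{HLT26} realizes $\lambda$ as a bulk deformation of the plumbing. Their computation counts constant polygons. In another ambient manifold nonconstant polygons could change the relations, and they exclude this for certain anticanonical compactifications \cite[Corollary 6.9]{HLT26}. Their categorical equivalence \cite[Theorem 1.5]{HLT26} requires an unobstructed reference Lagrangian, so it does not apply when $\lambda\neq0$. We remove both restrictions. The following example shows why nonconstant polygons do no harm.

\begin{example}\label{ex:genus}
Let $L$ be an oriented Lagrangian surface of genus $g$ in a closed symplectic four-manifold, with a bulk class $\bb$. Put $\mathbf b=\sum_i(x_iX_i+y_iY_i)$, where $X_i,Y_i$ is a symplectic basis of $H^1(L)$ and the variables do not commute. The coefficient of the point class $P$ in $m_k(\mathbf b,\dots,\mathbf b)$ is its pairing with the unit. In a cyclic model we can rotate the unit into an input, so this coefficient vanishes unless $k=0$ or $k=2$. The outcome is
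\[
\sum_k m_k(\mathbf b,\dots,\mathbf b)=W\cdot\one+\Big(\sum_{i=1}^g[x_i,y_i]-\lambda\Big)P,\qquad \lambda=\int_L\bb .
\]
All nonconstant discs are absorbed by the central element $W$. For the Clifford torus in $\mathbb{CP}^2$, it is $e^x+e^y+e^{-x-y}$ up to an area factor. For $g\geq2$ the algebra has trivial center, and $W$ must be constant.
\end{example}

By a \emph{positive nodal Lagrangian} we mean a closed oriented immersed Lagrangian surface $\bL=\bigcup_{v\in I}L_v$ with connected image, all of whose multiple points are positive transverse double points. Here the $L_v$ are the components of the domain, equipped with spin structures. The quiver $Q$ of $\bL$ has vertex set $I$, one arrow for each node, and $\operatorname{genus}(L_v)$ further loops at $v$. For instance, any tree of embedded orientable Lagrangian surfaces can be oriented so as to be positive.

We work over the Novikov field $\Lambda$. We write $\hPi^\lambda$ for the completion of $\Pi^\lambda$ formed by series in the arrows with bounded coefficients.

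\begin{thm}[see Theorems \ref{thm:mc} and \ref{thm:space}]\label{thm:A}
Let $\bL$ be a positive nodal Lagrangian in a closed symplectic four-manifold $X$. Let $\bb\in H^2(X;\Lambda_+)$ and put $\lambda_v=\int_{L_v}\bb$. Then the bulk-deformed Maurer-Cartan algebra of $\bL$ is $\hPi^\lambda$.

The Maurer-Cartan space of rank $\alpha$ is the part of the Nakajima quiver variety at level $\lambda$ on which the traces of all nontrivial cycles have positive valuation. The Maurer-Cartan relations have a solution of rank $\alpha$ if and only if $\alpha$ is a sum of positive roots orthogonal to $\lambda$.
\end{thm}

No exactness, monotonicity or grading is assumed, so the mirror carries a superpotential $W\in\hPi^\lambda$. Let $\Fuk_\bL(X,\bb)_c$ be the category of branes of all ranks supported on $\bL$ with potential value $c$. Let $\MF_\fd$ denote the triangulated category of matrix factorizations generated by the stabilizations of finite-dimensional modules (Definition \ref{def:stab}).

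\begin{thm}[see Theorems \ref{thm:nondynkin} and \ref{thm:rigid}]\label{thm:B}
In the setting of Theorem \ref{thm:A}, suppose that $Q$ is not Dynkin. For every $c\in\Lambda$, the localized mirror functor induces an equivalence
\[
\cD\Fuk_\bL(X,\bb)_c\ \simeq\ \MF_\fd(\hPi^\lambda,W-c).
\]
Suppose further that $Q$ is wild, or that $Q$ is affine with minimal imaginary root $\delta$ and $\lambda\cdot\delta\neq0$. Then $W$ is a constant $c_0$, and the $A_\infty$-category $\Fuk_\bL(X,\bb)_{c_0}$ depends only on $Q$ and $\lambda$, up to quasi-equivalence.
\end{thm}

Thus a wild configuration has the same Floer theory in every closed symplectic four-manifold. In particular, the Fukaya algebra of an oriented Lagrangian surface of genus at least two is always formal (Corollary \ref{cor:formal}). Remark \ref{rem:sharp} shows that positivity and the hypotheses on $(Q,\lambda)$ cannot be dropped.

Dynkin quivers are covered by the extended mirror $\tA_\bL$, for which we prove a result in all dimensions. In the graded case it is \cite[Theorem 1.5]{HLT26} without the hypothesis of unobstructedness.

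\begin{thm}[see Theorem \ref{thm:ext}]\label{thm:C}
Let $\bL$ be a closed spin $\Z$-graded immersed Lagrangian in a closed symplectic manifold $X$, whose immersed generators have positive degree. For every $\bb\in H^2(X;\Lambda_+)$, whether or not $\bL$ is obstructed, the extended mirror functor induces an equivalence
\[
\cD\Fuk_\bL(X,\bb)\ \simeq\ \cD_\fd(\tA_\bL)
\]
onto the derived category of dg modules with finite-dimensional total cohomology.
\end{thm}

For graded surfaces, including the plumbings of \cite{HLT26}, this describes the category at every level $\lambda\in\Lambda_+^I$ in terms of the uncompleted derived deformed preprojective algebra (Corollary \ref{cor:graded}).

Our Floer-theoretic foundation is the cyclic unital category of Abouzaid, Fukaya, Oh, Ohta and Ono \cite{AFOOO26}, which extends \cite{Fuk10}. The rotation in Example \ref{ex:genus} is familiar from formality results for uncurved $\Z$-graded $2$-Calabi-Yau categories \cite{BGV16,Dav24}. The curved form of the Koszul dual follows Positselski \cite{Pos11}, and our use of stabilizations follows Dyckerhoff \cite{Dyc11}. A deformed version of the functor of \cite{CHL21} was developed for punctured Riemann surfaces in \cite{BK25}. We treat only bulk classes and bounding cochains of positive valuation, and we do not claim that $\bL$ generates the whole Fukaya category.

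Section \ref{sec:review} recalls the cyclic model and defines the branes. Section \ref{sec:ext} constructs the extended mirror of an obstructed Lagrangian and finds its finite-dimensional modules. Section \ref{sec:functor} proves Theorem \ref{thm:C}. Section \ref{sec:bulk} specializes to surfaces and proves Theorems \ref{thm:A} and \ref{thm:B}.

\subsubsection*{Notations}
The Novikov field $\Lambda$ over $\C$ has variable $T$, valuation $\val$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. It is complete and algebraically closed. We put $|x|'=|x|-1$ and $m(e^b)=\sum_{k\geq0}m_k(b,\dots,b)$.

Paths are composed from left to right and modules are right modules, so an arrow $a$ acts by a map $E_{t(a)}\to E_{h(a)}$. This is opposite to \cite{HLT26}. The difference is harmless, since $\Pi^\lambda$ is isomorphic to its opposite and to $\Pi^{-\lambda}$. The one-loop quiver counts as affine. A connected quiver is \emph{wild} if it is neither Dynkin nor affine.

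\section{Review on cyclic Floer theory and higher rank branes}\label{sec:review}

\subsection{The cyclic model}
Let $X$ be a closed symplectic manifold of dimension $2n$ with a compatible almost complex structure $J$, and let $\bb\in H^2(X;\Lambda_+)$. Fix a finite collection of closed connected oriented spin immersed Lagrangians whose union has only transverse double points. Put $\CF(L,L')=H^*(L\times_XL';\Lambda_0)$.

\begin{thm}[{\cite[Theorem 1.1 and Remark 1.2]{AFOOO26}}]\label{thm:input}
These modules are the morphism spaces of a $\Z/2$-graded curved $A_\infty$-category over $\Lambda_0$, with $m_0\equiv0$ modulo $\Lambda_+$, which has the following properties.
\begin{enumerate}
\item It is strictly unital: $m_2(\one,x)=x=(-1)^{|x|}m_2(x,\one)$, and for $k\neq2$ the operation $m_k$ vanishes when an input is a unit.
\item It is cyclic: the Poincar\'e pairing $\CF(L,L')\otimes\CF(L',L)\to\Lambda_0$ is perfect of degree $-n$, satisfies $\langle x,y\rangle=-(-1)^{|x|'|y|'}\langle y,x\rangle$, and
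\[
\langle m_k(x_1,\dots,x_k),x_0\rangle=(-1)^{|x_0|'(|x_1|'+\dots+|x_k|')}\langle m_k(x_0,\dots,x_{k-1}),x_k\rangle .
\]
\end{enumerate}
\end{thm}

If $X$ and the Lagrangians are graded, the category is $\Z$-graded. Holomorphic curves enter our proofs only in Lemma \ref{lem:period}. Every other argument applies to any curved $A_\infty$-category with these properties.

The reference Lagrangian $\bL=\bigcup_{v\in I}L_v$ is a union of members of the collection. Let $V=\bigoplus_{v,w}\CF(L_v,L_w)$, and let $\one_v$ be the unit of $L_v$. Choose a homogeneous basis $Y_i\in\CF(L_{t(i)},L_{h(i)})$ of the span of the immersed generators and of the groups $H^{>0}(L_v)$. Let $\{P_v\}\cup\{Y_i^\vee\}$ be the basis dual to $\{\one_v\}\cup\{Y_i\}$, so that
\[
\langle P_v,\one_v\rangle=\langle Y_i^\vee,Y_i\rangle=1.
\]
Thus $P_v$ is the point class of $L_v$, and the coefficient of $P_v$ in $x\in V$ is $\tau_v(x):=\langle x,\one_v\rangle$.

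\begin{lemma}\label{lem:rotate}
Let $x_1,\dots,x_k$ be composable morphisms that start and end at $L_v$, with $k\geq1$. Then $\tau_v(m_k(x_1,\dots,x_k))=0$ for $k\neq2$, and $\tau_v(m_2(x_1,x_2))=(-1)^n\langle x_1,x_2\rangle$.
\end{lemma}

\begin{proof}
Take $x_0=\one_v$ in Theorem \ref{thm:input}(2) and apply (1).
\end{proof}

\subsection{Small representations and branes}
The extended quiver $\tilde Q$ has vertex set $I$ and an arrow $y_i:t(i)\to h(i)$ of degree $1-|Y_i|$ for each $Y_i$. Degrees lie in $\Z/2$, or in $\Z$ in the graded case.

\begin{defn}
A finite-dimensional representation of a quiver over $\Lambda$ is \emph{small} if, in suitable bases, all its matrices have entries in $\Lambda_+$.

A \emph{brane} on $\bL$ with potential value $c\in\Lambda$ is a small representation $E=(E_v,B_i)$ of $\tilde Q$, with $B_i=0$ unless $|y_i|=0$, such that $b=\sum_iB_iY_i$ satisfies $m(e^b)=c\cdot\mathrm{id}_E\,\one$. Its \emph{rank} is $(\dim E_v)_{v\in I}$.
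\end{defn}

In other words, a brane is a trivial vector bundle on the domain of $\bL$ with a weak bounding cochain, as in \cite[Section 2]{HLT26}. Smallness makes all series in $b$ converge. Branes on other unions of members of the collection are defined in the same way.

The branes with potential value $c$ form an uncurved $A_\infty$-category $\Fuk(X,\bb)_c$ over $\Lambda$. Its morphism spaces are
\[
\CF(E,F)=\bigoplus_{v,w}\Hom_\Lambda(E_v,F_w)\otimes\CF(L_v,L_w),
\]
and its operations $m_k^{b_0,\dots,b_k}$ insert the bounding cochains in all possible ways. We write $\Fuk_\bL(X,\bb)_c$ for the full subcategory of branes on $\bL$, and $\cD\Fuk_\bL(X,\bb)_c$ for the homotopy category of its twisted complexes. In the graded case $c=0$, and we omit it.

\section{The extended localized mirror of an obstructed Lagrangian}\label{sec:ext}

\subsection{The curved Koszul dual}
Let $\tA_0$ be the algebra of all formal $\Lambda_0$-linear combinations of paths in $\tilde Q$, completed degree by degree in the graded case. We give it the path-length topology. Then
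\[
\tA=\tA_\bL:=\tA_0\otimes_{\Lambda_0}\Lambda
\]
consists of the series with bounded coefficients.

Extend the operations $m_k$ over $\tA_0$ by the Koszul sign rule for shifted degrees, keeping the coefficients in their order. Put $\tilde b=\sum_iy_iY_i$. The equation
\begin{equation}\label{eq:univ}
d\tilde b+m(e^{\tilde b})=\sum_v\tilde W_v\one_v
\end{equation}
defines elements $dy_i$ and $\tilde W=\sum_v\tilde W_v$. We extend $d$ to a continuous derivation of degree one. This is possible even when $m_0\neq0$, since $d$ lowers path length by at most one.

Let $\cA_0$ be the quotient of $\tA_0$ by the closed ideal generated by the arrows of nonzero degree and by all the $dy_i$. The \emph{Maurer-Cartan algebra} is $\cA=\cA_\bL:=\cA_0\otimes_{\Lambda_0}\Lambda$, and the superpotential $W\in\cA_0$ is the image of $\tilde W$. As in \cite{CHL21,HLT26}, the relations of $\cA$ are the non-unit coefficients of $m(e^{\mathbf b})$, where $\mathbf b=\sum_{|y_i|=0}y_iY_i$.

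\begin{lemma}\label{lem:curved}
We have $d\tilde W=0$ and $d^2=[\tilde W,-]$. The element $W$ is central in $\cA_0$.
\end{lemma}

\begin{proof}
Apply $d+m_1^{\tilde b,\tilde b}$ to \eqref{eq:univ}. The Leibniz rule gives $d\,m(e^{\tilde b})=-m_1^{\tilde b,\tilde b}(d\tilde b)$, and the $A_\infty$-relations give $m_1^{\tilde b,\tilde b}(m(e^{\tilde b}))=0$. So the left side becomes $d^2\tilde b$. By strict unitality, the right side becomes
\[
\sum_v(d\tilde W_v)\one_v+\sum_i[\tilde W,y_i]\,Y_i.
\]
Comparing coefficients proves the first assertion. The second follows because the projection $\tA_0\to\cA_0$ kills the image of $d$.
\end{proof}

\subsection{Finite-dimensional modules}
In this subsection, $F$ is the algebra of bounded series of a finite graded quiver with arrows $y_i$, and $\Bbbk=\bigoplus_v\Lambda e_v$. In all representations, only arrows of degree zero act nontrivially. A small representation $E$ is an $F$-module by evaluation of series. Let $\varepsilon:E\otimes_\Bbbk F\to E$ be the action.

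\begin{lemma}\label{lem:division}
For a small representation $E$, the sequence
\[
0\to\bigoplus_iE_{t(i)}\otimes e_{h(i)}F\xrightarrow{\ \partial\ }E\otimes_\Bbbk F\xrightarrow{\ \varepsilon\ }E\to0
\]
is exact, where $\partial(\xi\otimes f)=\xi\otimes y_if-\xi y_i\otimes f$ on the $i$-th summand. The same holds for the uncompleted path algebra.
\end{lemma}

\begin{proof}
Write $M=E\otimes_\Bbbk F=E\oplus M_+$, where $M_+$ consists of the series without constant term. The maps $\xi\otimes f\mapsto\xi\otimes y_if$ identify the first term of the sequence with $M_+$. Define $s:M\to M$ by $s|_E=0$ and $s(\xi\otimes y_if)=\xi y_i\otimes f$. Then $\partial=(1-s)|_{M_+}$.

Use bases of the $E_v$ in which all matrix entries lie in $T^\epsilon\Lambda_0$, with $\epsilon>0$. The space $M$ is complete for the infimum of the valuations of the coefficients, and $s$ raises this infimum by at least $\epsilon$. Hence $1-s$ is bijective, and $M=E\oplus\partial M_+$. Since $\varepsilon\partial=0$ and $\varepsilon|_E=\mathrm{id}$, the sequence is exact. For the uncompleted algebra, $s$ is locally nilpotent and the same argument applies.
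\end{proof}

The implication (3)$\Rightarrow$(1) below is a form of the ultrametric joint spectral radius formula; compare \cite{Bre22}.

\begin{prop}\label{prop:small}
For a finite-dimensional representation $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is small;
\item the action of the path algebra extends to an action of $F$;
\item the trace on $E$ of every nontrivial cycle lies in $\Lambda_+$.
\end{enumerate}
The extension in (2) is unique, with no continuity assumed. Small representations are closed under subquotients and extensions.
\end{prop}

\begin{proof}
Evaluation gives (1)$\Rightarrow$(2). Any other action $E\otimes_\Bbbk F\to E$ extending that of the arrows kills the image of $\partial$ and is the identity on $E$. By Lemma \ref{lem:division}, it equals $\varepsilon$.

Newton's identities, applied to the powers of a cycle, show that (3) holds if and only if all eigenvalues of nontrivial cycles lie in $\Lambda_+$. In particular (3) passes to subquotients. If $p$ is a nontrivial cycle and $\val(a)\leq0$, then $a-p$ has the inverse $\sum_ka^{-k-1}p^k$ in $F$. This proves (2)$\Rightarrow$(3).

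An extension of small representations is small, as one sees by rescaling the off-diagonal blocks. So it suffices to prove (3)$\Rightarrow$(1) for simple $E$. The ring of invariants of complex representations of a fixed dimension vector is generated by finitely many traces of cycles \cite{LP90}. By homogeneity, there is $\epsilon>0$ with
\[
\val\tr(p)\geq2\epsilon\,\ell(p)\qquad\text{for all paths $p$,}
\]
where $\ell$ denotes length. By Burnside's theorem, some paths $p_1,\dots,p_N$ form a basis of $\End(E)$. Let $p_j^\vee$ be the dual basis for the trace form. The formula $p=\sum_j\tr(pp_j)p_j^\vee$ shows that the operators $T^{-2\epsilon\ell(p)}p$ form a bounded set. Hence $T^{-\epsilon\ell(p)}p\to0$ as $\ell(p)\to\infty$.

Choose a lattice $E'=\bigoplus_vE'_v$ in $E$. The $\Lambda_0$-module $\sum_pT^{-\epsilon\ell(p)}E'p$ is then finitely generated, so it is again a lattice. It is stable under each $T^{-\epsilon}y_i$. Therefore $E$ is small.
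\end{proof}

It follows that the branes on $\bL$ with potential value $c$ are exactly the finite-dimensional $\cA$-modules on which $W$ acts by $c$.

\section{The localized mirror functor}\label{sec:functor}

\subsection{Matrix factorizations and stabilizations}
Let $\MF(\tA,\tilde W-c)$ be the dg category of finitely generated projective graded $\tA$-modules $M$ with an operator $D$ of degree one such that
\[
D(uf)=D(u)f+(-1)^{|u|}u\,df,\qquad D^2u=u(c-\tilde W).
\]
For $\cA$, with $d=0$, the same definition gives the category $\MF(\cA,W-c)$ of matrix factorizations. A brane $E$ on $\bL$ with potential value $c$ is a module over either algebra. With $D=0$ it satisfies all these conditions except projectivity, so $\Hom(M,E)$ is a complex.

\begin{defn}\label{def:stab}
A \emph{stabilization} of $E$ is an object $E^{\mathrm{st}}$ of $\MF$ with a closed morphism $E^{\mathrm{st}}\to E$ such that $\Hom(M,E^{\mathrm{st}})\to\Hom(M,E)$ is a quasi-isomorphism for every $M$ in $\MF$. We write $\MF_\fd$ for the triangulated subcategory of $H^0\MF$ generated by the stabilizations of all such $E$.
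\end{defn}

By the Yoneda lemma, a stabilization is unique up to homotopy equivalence.

For an object $K$ of $\Fuk(X,\bb)_c$ with bounding cochain $b_K$, set
\[
\tF(K)=\bigoplus_v\CF(L_v,K)\otimes e_v\tA,\qquad D=d+m_1^{\tilde b,b_K}.
\]
The coefficients of $\tilde b$ act on $\tA$ by left multiplication. On morphisms, set
\[
\tF_k(\phi_1,\dots,\phi_k)(u)=\pm\, m_{k+1}^{\tilde b,b_0,\dots,b_k}(u,\phi_1,\dots,\phi_k),
\]
with the signs of the Yoneda functor.

These are the formulas of \cite{CHL21}, and they remain valid in the presence of curvature. Indeed, by \eqref{eq:univ} and the Leibniz rule, the only extra terms in the twisted $A_\infty$-relations are $d^2$ and the insertions of $\tilde W\one$ and $c\one$. In the relation with the single input $u$, they give
\[
D^2u=[\tilde W,u]-\tilde Wu+cu=u(c-\tilde W).
\]
In the relations with more inputs, the insertions vanish by strict unitality. Thus we have $A_\infty$-functors
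\[
\tF:\Fuk(X,\bb)_c\to\MF(\tA,\tilde W-c),\qquad \cF:=\tF\otimes_{\tA}\cA:\Fuk(X,\bb)_c\to\MF(\cA,W-c).
\]

\subsection{Fully-faithfulness}
Let $E$ be a brane on $\bL$. The basis $\{Y_i^\vee\}\cup\{P_v\}$ of $V$ gives a decomposition of modules
\begin{equation}\label{eq:decomp}
\tF(E)=\Big(\bigoplus_iY_i^\vee\otimes E_{t(i)}\otimes e_{h(i)}\tA\Big)\oplus\Big(\bigoplus_vP_v\otimes E_v\otimes e_v\tA\Big).
\end{equation}
Define $\varepsilon:\tF(E)\to E[-n]$ to be zero on the first summand and the action map on the second. Define $\varepsilon:\cF(E)\to E[-n]$ in the same way.

\begin{prop}\label{prop:pairing}
The component of $D$ from the first summand of \eqref{eq:decomp} to the second is the map $\partial$ of Lemma \ref{lem:division}, up to a sign for each $i$. The map $\varepsilon$ is closed. For every object $K$ of $\Fuk(X,\bb)_c$, the composite
\[
\CF(K,E)\xrightarrow{\ \tF_1\ }\Hom_{\tA}(\tF(K),\tF(E))\xrightarrow{\ \varepsilon_*\ }\Hom_{\tA}(\tF(K),E[-n])
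\]
is an isomorphism of complexes. The same statements hold for $\cF$ and $\cA$.
\end{prop}

\begin{proof}
Let $u$ be a generator of $\tF(E)$. By Lemma \ref{lem:rotate}, only $m_2(\tilde b,u)+m_2(u,b)$ contributes to the second component of $Du$, and it does so through the pairing. For $u=P_v\otimes\xi$ the contribution is zero, since $\langle P_v,Y_i\rangle=0$. For $u=Y_i^\vee\otimes\xi$ it is
\[
\pm(\xi\otimes y_i-\xi y_i\otimes1).
\]
The relative sign matters only when $|y_i|=0$, and then it comes from $\langle Y_i,Y_i^\vee\rangle=-\langle Y_i^\vee,Y_i\rangle$. This proves the first assertion. Since $\varepsilon\partial=0$ and $d\tA$ acts on $E$ by zero, we get $\varepsilon D=0$.

Now let $\phi\in\CF(K,E)=\bigoplus_v\CF(K,L_v)\otimes E_v$ and $u\in\CF(L_v,K)$. Every term of $\tF_1(\phi)(u)$ other than $\pm m_2(u,\phi)$ has at least three inputs, so it is killed by $\varepsilon$. Hence the composite sends $\phi$ to
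\[
\big(u\mapsto\pm\langle u,\phi\rangle\big)\ \in\ \bigoplus_v\Hom_\Lambda(\CF(L_v,K),E_v)=\Hom_{\tA}(\tF(K),E).
\]
It is bijective because the pairing is perfect. The proof for $\cF$ is identical.
\end{proof}

So either functor is fully faithful on branes on $\bL$ as soon as the maps $\varepsilon$ are stabilizations. We check this with the following standard lemma.

\begin{lemma}\label{lem:acyclic}
Let $(C,\Delta)$ be a complex of vector spaces with a finite decomposition $C=C_0\oplus\dots\oplus C_r$ into graded subspaces. Suppose that $\Delta=\Delta_++\Delta'$, with $\Delta_+C_j\subset C_{j+1}$ and $\Delta'C_j\subset C_0\oplus\dots\oplus C_j$. If $(C,\Delta_+)$ is exact, then $(C,\Delta)$ is acyclic.
\end{lemma}

\begin{proof}
Choose $h$ with $hC_j\subset C_{j-1}$ and $\Delta_+h+h\Delta_+=1$. Then $\Delta h+h\Delta-1$ lowers the index, so it is nilpotent. Thus $\Delta h+h\Delta$ is a null-homotopic automorphism of $C$.
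\end{proof}

\begin{thm}\label{thm:ext}
Let $\bL$ be any reference Lagrangian, possibly obstructed.
\begin{enumerate}
\item For every brane $E$ on $\bL$, the object $\tF(E)[n]$ is a stabilization of $E$, and $\tF_1$ is a quasi-isomorphism on $\CF(K,E)$ for every $K$. Hence
\[
\cD\Fuk_\bL(X,\bb)_c\simeq\MF_\fd(\tA,\tilde W-c).
\]
\item Suppose that $\bL$ is $\Z$-graded and its immersed generators have positive degree. Then $\tA$ is a dg algebra, and $\tF$ induces an equivalence
\[
\cD\Fuk_\bL(X,\bb)\simeq\cD_\fd(\tA)
\]
which sends a brane $E$ to the module $E[-n]$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $N=\ker\varepsilon=N_0\oplus N_1$ according to \eqref{eq:decomp}. By Proposition \ref{prop:pairing} and Lemma \ref{lem:division}, the component $N_0\to N_1$ of $D$ is an isomorphism of modules. For $M$ in $\MF$, Lemma \ref{lem:acyclic} with $C_j=\Hom(M,N_j)$ shows that $\Hom(M,N)$ is acyclic. Since $M$ is projective, $\varepsilon_*$ is surjective with this kernel, so it is a quasi-isomorphism. Proposition \ref{prop:pairing} now shows that $\tF_1$ is a quasi-isomorphism. Full faithfulness extends from branes to twisted complexes, and the image is $\MF_\fd$.

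(2) All arrows have degree at most zero. As $\tilde W$ has degree two, it vanishes, and $d^2=0$. For the same reason $D$ sends a generator of $\tF(E)$ to a combination of generators of higher degree. So $\tF(E)$ is a finite iterated extension of shifts of the dg modules $e_v\tA$. Morphisms out of it therefore compute morphisms in the derived category $\cD(\tA)$.

By (1), we obtain a fully faithful exact functor $\cD\Fuk_\bL(X,\bb)\to\cD(\tA)$. Taking $M=\tA$ in Definition \ref{def:stab} shows that $\varepsilon:\tF(E)\to E[-n]$ is a quasi-isomorphism. Since $\tA$ is nonpositively graded, truncation shows that $\cD_\fd(\tA)$ is generated, as a triangulated category, by the finite-dimensional $H^0(\tA)$-modules. By Proposition \ref{prop:small}, such a module is a small representation with $m(e^b)=0$, that is, a brane. So the image is $\cD_\fd(\tA)$.
\end{proof}

\begin{remark}
If $m_0=0$, then $\bL$ with $b=0$ is the brane $\Bbbk$. Restricting (2) to the thick subcategory that it generates gives \cite[Theorem 1.5]{HLT26} over $\Lambda$, whose target consists of the nilpotent modules. The use of bounded series is what permits curvature. In the algebra of all formal series over $\Lambda$, a relation with a nonzero constant term at a vertex $v$ would force $e_v=0$.
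\end{remark}

\section{Bulk deformations of nodal surfaces and representations of deformed preprojective algebras}\label{sec:bulk}

Now let $n=2$, and let $\bL$ be a positive nodal Lagrangian with quiver $Q$. Both generators at a positive node are odd. Hence $V=V^0\oplus V^1\oplus V^2$, where $V^0$ is spanned by the $\one_v$, $V^2$ is spanned by the $P_v$, and $V^1$ is the whole odd part. The operations need only respect this grading modulo two.

The pairing on $V^1$ is skew-symmetric and perfect. So $V^1$ has a symplectic basis $X_a\in\CF(L_{t(a)},L_{h(a)})$, indexed by the arrows of $\bar Q$, with
\[
\langle X_a,X_{a^*}\rangle=1=-\langle X_{a^*},X_a\rangle\qquad(a\in Q_1).
\]
The extended quiver consists of $\bar Q$ and an odd loop $t_v$ at each vertex. Put $\lambda_v=\int_{L_v}\bb\in\Lambda_+$. Let $\hPi^\lambda_0$ be the quotient of the algebra of formal $\Lambda_0$-series on $\bar Q$ by the closed ideal generated by the $r_v-\lambda_ve_v$, and let $\hPi^\lambda=\hPi_0^\lambda\otimes_{\Lambda_0}\Lambda$.

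\subsection{Bulk-deformed Maurer-Cartan algebra}
We use two standard features of the construction behind Theorem \ref{thm:input}. First, each operation is a sum over classes of configurations of $J$-holomorphic polygons and spheres, and the degree of each term is given by the index formula. Second, the constant discs contribute $\pm\bb|_\bL$ to $m_0$; see \cite[Section 3.8]{FOOO09} and \cite[Example 1.2]{HLT26}. We take this sign to be negative. The other convention replaces $\lambda$ by $-\lambda$, which affects none of our results.

The category is independent of $J$ \cite{AFOOO26}, and we choose $J$ generic. For embedded Lagrangians, the dimension count below is well known; see for example \cite{Sei15}.

\begin{lemma}\label{lem:period}
For generic $J$, we have $\tau_v(m_0)=-\lambda_v$.
\end{lemma}

\begin{proof}
The orientation of $\bL$ trivializes the pullback of the canonical bundle $K_X$ to its domain, by the complex volume forms that are positive on $T\bL$. Near a node, choose a Darboux chart in which the branches are $\R^2$ and $i\R^2$. Positivity of the node means that one of the forms $\pm dz_1\wedge dz_2$ is positive on both branches. So the trivialization descends to the image of $\bL$. With respect to it, $\bL$ has constant phase and both generators at each node have degree one. Let $\mu:H_2(X,\bL)\to2\Z$ be twice the relative first Chern class.

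Unparametrized polygons in a class $\beta$, with any number of corners at the nodes, have virtual dimension $\mu(\beta)-1$. Spheres have virtual dimension $\mu(\beta)-2$. For generic $J$ the simple curves are regular, so they have $\mu\geq2$.

By Perrier's extension \cite[Theorem 1]{Per18} of Lazzarini's theorem \cite{Laz11}, the class in $H_2(X,\bL)$ of any nonconstant polygon of finite energy is a positive integral combination of classes of simple polygons. A nonconstant sphere covers a simple one. Hence every nonconstant configuration has $\mu\geq2$. Since $\bb$ has degree two, such a configuration contributes to $m_0$ in degree $2-\mu\leq0$. Only constant discs contribute to the coefficient of $P_v$.
\end{proof}

\begin{thm}\label{thm:mc}
For $\mathbf b=\sum_{a\in\bar Q_1}aX_a$, we have
\[
m(e^{\mathbf b})=\sum_vW_v\one_v+\sum_v(r_v-\lambda_ve_v)P_v
\]
for some series $W_v$. Hence $\cA_0=\hPi^\lambda_0$ and $\cA_\bL=\hPi^\lambda$.
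\end{thm}

\begin{proof}
The element $m(e^{\mathbf b})$ is even, so it is a combination of the $\one_v$ and the $P_v$. By Lemmas \ref{lem:rotate} and \ref{lem:period}, the coefficient of $P_v$ is
\[
\tau_v(m_0)\,e_v+\sum_{a,a'\in\bar Q_1,\ t(a)=v}\langle X_a,X_{a'}\rangle\,aa'=r_v-\lambda_ve_v.\qedhere
\]
\end{proof}

No change of coordinates is needed, so the question of its convergence, raised in \cite[Section 7.1]{HLT26}, does not arise.

\subsection{Maurer-Cartan spaces}
Let $\MC(\alpha)$ be the set of small representations of $\bar Q$ on $\bigoplus_v\Lambda^{\alpha_v}$ that satisfy the Maurer-Cartan relations. For a stability parameter $\zeta$, the Maurer-Cartan space $\mathcal{MC}_\zeta(\alpha)$ is the set of $S$-equivalence classes of its $\zeta$-semistable points. A point of $\MC(\alpha)$ is a brane when $W$ acts on it by a scalar. By Schur's lemma, this holds at all simple points and all stable points.

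Let $R^+_\lambda$ be the set of positive roots $\beta$ of $Q$ with $\lambda\cdot\beta=0$, and put
\[
p(\alpha)=1-\sum_v\alpha_v^2+\sum_{a\in Q_1}\alpha_{t(a)}\alpha_{h(a)}.
\]
Let $\Sigma_\lambda$ consist of those $\alpha\in R^+_\lambda$ such that $p(\alpha)>\sum_jp(\beta_j)$ whenever $\alpha$ is a sum of two or more $\beta_j\in R^+_\lambda$. We use the following results, valid over any algebraically closed field.
\begin{itemize}
\item Every positive root is the dimension vector of an indecomposable representation of $Q$ \cite{Kac83}.
\item An indecomposable representation of $Q$ of dimension vector $\beta$ extends to a $\Pi^\lambda$-module if $\lambda\cdot\beta=0$ \cite[Theorem 3.3]{CB01}.
\item $\Pi^\lambda$ has a simple module of dimension vector $\alpha$ if and only if $\alpha\in\Sigma_\lambda$. In that case its representation variety is irreducible of dimension $\alpha\cdot\alpha-1+2p(\alpha)$ \cite[Theorem 1.2]{CB01}.
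\end{itemize}

\begin{thm}\label{thm:space}
Let $\alpha$ be a nonzero rank vector.
\begin{enumerate}
\item $\mathcal{MC}_\zeta(\alpha)$ is the set of $\Lambda$-points of the Nakajima quiver variety with parameters $(\zeta,\lambda)$ at which the traces of all nontrivial cycles lie in $\Lambda_+$.
\item $\MC(\alpha)$ is nonempty if and only if $\alpha$ is a sum of elements of $R^+_\lambda$. In that case the largest valuation of a solution $b$ is exactly
\[
s=\tfrac12\min\{\val\lambda_v:\alpha_v\neq0\}.
\]
\item $\bL$ supports a simple brane of rank $\alpha$ if and only if $\alpha\in\Sigma_\lambda$.
\item If $Q$ is Dynkin, every finite-dimensional $\Pi^\lambda$-module is small.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{thm:mc} and Proposition \ref{prop:small}.

(2) The dimension vectors of the composition factors of a solution lie in $R^+_\lambda$, so the condition is necessary. The equations $r_v=\lambda_ve_v$ are quadratic, which gives $\val(b)\leq s$.

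Conversely, suppose that $\alpha$ is such a sum. If $s=\infty$, take $b=0$. Otherwise it suffices to find, for each summand $\beta$, a solution of rank $\beta$ and valuation at least $s$. Choose an indecomposable \emph{complex} representation $x$ of $Q$ of dimension vector $\beta$. The image of the $\C$-linear map $x^*\mapsto\sum_a[x_a,x_{a^*}]$ contains every complex scalar parameter orthogonal to $\beta$. Tensor this map with $\Lambda_0$. On the support of $\beta$, the parameter $T^{-2s}\lambda$ has entries in $\Lambda_0$ and is orthogonal to $\beta$. So it is the image of some $x^*$ with entries in $\Lambda_0$. Then $(T^sx,T^sx^*)$ is the required solution.

(3) Necessity is clear. Let $\alpha\in\Sigma_\lambda$. By (2), the representation variety has a point $b$ with entries in $\Lambda_+$. If $b$ is not simple, join it to a simple point by an irreducible curve in this irreducible variety. All but finitely many points of the curve are simple. The implicit function theorem, applied to the normalization of the curve, shows that $b$ is a limit of simple points in the valuation topology. Those close to $b$ have entries in $\Lambda_+$.

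(4) Here $p(\alpha)=0$ for all roots. So the orbit of a simple module is dense in its representation variety, and there is only one simple module for each $\alpha\in\Sigma_\lambda$. It is small by (3), and smallness is preserved by extensions.
\end{proof}

\begin{remark}
If $\alpha\in\Sigma_\lambda$ is an imaginary root, some trace is nonconstant, so $\mathcal{MC}_0(\alpha)$ is a proper subset of the quiver variety over $\Lambda$. Nevertheless all complex points can be realized. If $\bb=T^{2s}\gamma$ with $\gamma\in H^2(X;\C)$ and $s>0$, then every complex solution $B$ at level $(\int_{L_v}\gamma)_v$ gives the Maurer-Cartan solution $T^sB$.

Framed quiver varieties are included by the device of \cite[Section 1]{CB01}. A framing vector $(d_v)$ corresponds to one further component of rank one, which meets $L_v$ in $d_v$ points and has bulk period $-\lambda\cdot\alpha$.
\end{remark}

\subsection{The mirror functor for non-Dynkin quivers}
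Suppose that $Q$ is not Dynkin. Let $\Pi=\bigoplus_k\Pi_k$ be its undeformed preprojective algebra over $\C$, graded by path length. By \cite{EE07}, its Hilbert series is $(1-Cq+q^2)^{-1}$, where $C$ is the adjacency matrix of $\bar Q$. The Koszul complexes
\begin{equation}\label{eq:koszul}
0\to e_v\Pi\to\bigoplus_{a\in\bar Q_1,\ t(a)=v}e_{h(a)}\Pi\to e_v\Pi\to\C\to0
\end{equation}
are always exact except possibly on the left, so a count of dimensions shows that they are exact.

Let $\tilde\Pi^\lambda$ denote the derived deformed preprojective algebra. It is the path algebra of $\tilde Q$, with $\bar Q$ in degree zero, $|t_v|=-1$ and $dt_v=\lambda_ve_v-r_v$.

\begin{lemma}\label{lem:pbw}
Let $\epsilon>0$ satisfy $\epsilon\leq\val\lambda_v$ for all $v$. There is an isomorphism of $\Lambda_0$-modules
\[
\hPi^\lambda_0\cong\prod_k\Lambda_0\otimes\Pi_k
\]
which respects the idempotents and is an isomorphism of algebras modulo $T^\epsilon$. In particular, $\hPi^\lambda_0$ is torsion-free and $T$-adically complete.
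\end{lemma}

\begin{proof}
Let $(G,d_0)$ be $\tilde\Pi^0$ over $\C$. Give the arrows of $\bar Q$ weight one and the $t_v$ weight two. Splitting off the first letter of a path identifies the part of $G$ of positive weight with the cone of a map $\bigoplus_ve_vG\to\bigoplus_ae_{h(a)}G$. On $H^0$, this is the sum of the first maps in \eqref{eq:koszul}, which are injective. Induction on the weight gives $H^*(G)=\Pi$, in degree zero.

Choose a contraction of $G$ onto $\Pi$ that preserves weights and idempotents, with projection $\pi$ and homotopy $h$. It extends to the algebra $\widehat G$ of formal $\Lambda_0$-series, completed degree by degree. On $\widehat G$ consider $d=d_0+d_1$, where $d_1$ is the derivation with $d_1t_v=\lambda_ve_v$. Since $d_1$ is divisible by $T^\epsilon$, the series in the homological perturbation lemma converge. So $\pi'=\pi\sum_j(d_1h)^j$ induces an isomorphism
\[
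\widehat G^0/d\widehat G^{-1}\cong\prod_k\Lambda_0\otimes\Pi_k,
\]
and $\pi'\equiv\pi$ modulo $T^\epsilon$.

The weight $k$ part of $\pi'(f)$ modulo $T^{N\epsilon}$ depends only on the terms of $f$ of weight less than $k+2N$. Hence $\ker\pi'=d\widehat G^{-1}$ is closed in $\widehat G^0$. It contains the ideal generated by the $r_v-\lambda_ve_v$ as a dense subset. Therefore $\widehat G^0/d\widehat G^{-1}=\hPi_0^\lambda$.
\end{proof}

\begin{thm}\label{thm:nondynkin}
Suppose that $Q$ is not Dynkin. For every brane $E$ on $\bL$, the matrix factorization $\cF(E)$ is a stabilization of $E$. For every object $K$ of $\Fuk(X,\bb)_c$, the functor $\cF$ gives an isomorphism
\[
\HF^*(K,E)\cong H^*\Hom(\cF(K),\cF(E)).
\]
In particular, it induces an equivalence $\cD\Fuk_\bL(X,\bb)_c\simeq\MF_\fd(\hPi^\lambda,W-c)$.
\end{thm}

\begin{proof}
Write $\cF(E)=M^0\oplus M^1\oplus M^2$, following the decomposition of $V$. The operator $D$ is odd and $\cA$ is even. So $D=D_++D_-$, where $D_+$ raises the index by one and $D_-$ lowers it by one. The equation $D^2=c-W$ gives $D_+^2=0$. We claim that
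\begin{equation}\label{eq:res}
0\to M^0\xrightarrow{D_+}M^1\xrightarrow{D_+}M^2\xrightarrow{\ \varepsilon\ }E\to0
\end{equation}
is exact. The second map is $\partial$ up to signs, by Proposition \ref{prop:pairing}. By strict unitality, the first is
\[
\one_v\otimes\xi\otimes f\ \longmapsto\ \sum_{t(a)=v}X_a\otimes\xi a\otimes f-\sum_{h(a)=v}X_a\otimes\xi\otimes af .
\]

Choose a lattice $E'=\bigoplus_vE'_v$ in $E$, and $\epsilon$ as in Lemma \ref{lem:pbw}, such that $E'a\subset T^\epsilon E'$ for all arrows $a$. Replacing $E$ by $E'$ and $\cA$ by $\cA_0$ gives an integral form of \eqref{eq:res}. By Lemma \ref{lem:pbw}, its terms are torsion-free and $T$-adically complete. Modulo $T^\epsilon$ the terms involving $\xi a$ disappear. What remains is a direct sum of complexes \eqref{eq:koszul}, tensored with $\Lambda_0/T^\epsilon$ and completed with respect to weight, so it is exact.

Thus each cycle of the integral complex is a boundary plus $T^\epsilon$ times another element, which is again a cycle by torsion-freeness. Iterating and using completeness, we find that each cycle is a boundary. This proves the claim.

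Let $N=\ker\varepsilon$, with its induced decomposition into three summands. For any matrix factorization $M$, the complex $\Hom(M,N)$ is exact for the differential induced by $D_+$, because $M$ is projective. By Lemma \ref{lem:acyclic}, it is acyclic for the full differential. So $\varepsilon$ is a stabilization. The remaining assertions follow from Proposition \ref{prop:pairing}, as in Theorem \ref{thm:ext}(1).
\end{proof}

\subsection{Independence of the ambient manifold}
By Theorem \ref{thm:nondynkin}, once $Q$ and $\lambda$ are given, the category sees $X$ only through the central element $W$.

\begin{lemma}\label{lem:center}
If $Q$ is wild, or if $Q$ is affine and $\lambda\cdot\delta\neq0$, then the center of $\hPi^\lambda_0$ is $\Lambda_0$.
\end{lemma}

\begin{proof}
Fix $\epsilon$ as in Lemma \ref{lem:pbw}. It suffices to show that every central element $w$ is congruent to a scalar $w_0$ modulo $T^\epsilon$. Indeed, $T^{-\epsilon}(w-w_0)$ is then central by torsion-freeness, and we can iterate. Modulo $T^\epsilon$, each homogeneous component of $w$ lies in $(\Lambda_0/T^\epsilon)\otimes Z(\Pi)$. For wild $Q$ we have $Z(\Pi)=\C$ \cite[Proposition 8.2.2]{CBEG07}, and we are done.

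Let $Q$ be affine, with extending vertex $0$ and McKay group $\Gamma$. We use the following facts from \cite{CBH98}. The algebra $\Pi$ is Morita equivalent to $\C[x,y]\#\Gamma$, and multiplication by $e_0$ identifies $Z(\Pi)$ with $S:=e_0\Pi e_0=\C[x,y]^\Gamma$. For $z\in\C^I$, the algebra $e_0\Pi^ze_0$ is commutative when $z\cdot\delta=0$. For $z=\delta$, it is the filtered algebra of $\Gamma$-invariants of the Weyl algebra.

Regard the $z_v$ as variables of weight two. The contraction in Lemma \ref{lem:pbw} identifies $e_0\Pi^ze_0$ with $\C[z]\otimes S$, and the product on $e_0\hPi_0^\lambda e_0$ is obtained by setting $z=\lambda$. Commutators vanish on the hyperplane $z\cdot\delta=0$, so
\[
[f,g]=(z\cdot\delta)\,\{f,g\}_z\qquad(f,g\in S)
\]
for a bracket $\{\,,\}_z$ with values in $\C[z]\otimes S$, homogeneous of weight $-2$. The case $z=\delta$ shows that $\{\,,\}_0$ is a nonzero multiple of the standard Poisson bracket on $\C[x,y]^\Gamma$. The center of this bracket is $\C$.

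Write $e_0w=\sum_kw_k$ with $w_k\in\Lambda_0\otimes S_k$. For homogeneous $g\in S$,
\[
0=[w,g]=(\lambda\cdot\delta)\sum_k\{w_k,g\}_\lambda ,
\]
where the sum converges coefficientwise by homogeneity. Cancel $\lambda\cdot\delta$ and reduce modulo $T^\epsilon$. We get $\{w_k,g\}_0\equiv0$ for all $k$ and $g$, so $w_k\equiv0$ for $k>0$. Since $Z(\Pi)\to S$ is injective, $w\equiv w_0$.
\end{proof}

Let $V^\lambda$ be the curved $A_\infty$-algebra with the same module, units and pairing as $V$, and with
\[
m_0=-\sum_v\lambda_vP_v,\qquad m_2(X_a,X_{a'})=\langle X_a,X_{a'}\rangle P_{t(a)} .
\]
Its only other nonzero operations are the products with units. It has the properties in Theorem \ref{thm:input}, its superpotential is zero, and it depends only on $Q$ and $\lambda$.

\begin{thm}\label{thm:rigid}
Suppose that $Q$ is wild, or that $Q$ is affine and $\lambda\cdot\delta\neq0$. Then $W$ is a scalar $c_0$, and every small $\Pi^\lambda$-module is a brane with potential value $c_0$. The category $\Fuk_\bL(X,\bb)_{c_0}$ is quasi-equivalent to the $\Z/2$-graded category of branes of $V^\lambda$, by an equivalence that preserves the underlying modules. In particular,
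\[
\HF^{\mathrm{even}}(E,F)\cong\Hom_{\hPi^\lambda}(E,F)\oplus\Ext^2_{\hPi^\lambda}(E,F),\qquad \HF^{\mathrm{odd}}(E,F)\cong\Ext^1_{\hPi^\lambda}(E,F).
\]
\end{thm}

\begin{proof}
Lemmas \ref{lem:curved} and \ref{lem:center} show that $W$ is a scalar. Apply Theorem \ref{thm:nondynkin} both to $V$ and to $V^\lambda$. Each of the two categories of branes is quasi-equivalent to the full dg subcategory of $\MF(\hPi^\lambda,0)$ formed by the stabilizations of finite-dimensional modules.

For $V^\lambda$ we have $D_-=0$. So the stabilization of $E$ is the projective resolution \eqref{eq:res}, with its grading reduced modulo two. Applying $\Hom(-,F)$ to it gives the formulas for $\HF$.
\end{proof}

\begin{cor}\label{cor:formal}
If $Q$ is wild and $\lambda=0$, then $b=0$ is a weak bounding cochain on $\bL$, and its Fukaya algebra over $\Lambda$ is formal. In particular, let $L$ be an embedded oriented Lagrangian surface of genus at least two in any closed symplectic four-manifold, with $\int_L\bb=0$. Then its Fukaya algebra is quasi-isomorphic to $H^*(L;\Lambda)$ with the cup product.
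\end{cor}

\begin{proof}
Take $E=\Bbbk$ in Theorem \ref{thm:rigid}. Its endomorphism algebra as a brane of $V^\lambda$ has no operation other than $m_2$.
\end{proof}

\begin{remark}\label{rem:sharp}
None of the hypotheses can simply be omitted.
\begin{enumerate}
\item Let $\bL$ be a Lagrangian sphere in a K3 surface together with its Hamiltonian push-off by a Morse function with four critical points, and let $\bb=0$. Only the saddle is a positive node, so the odd generators give the double of the $A_2$ quiver. The Morse differential makes $m_1$ nonzero on one of them. Hence $\cA_\bL$ is a proper quotient of $\Pi^0$.
\item For a single embedded sphere with $\lambda=0$, we have $\cA_\bL=\Lambda$, and $\cF(\bL)$ is a plane with zero differential. Its endomorphism algebra has dimension four, whereas $\HF^*(\bL,\bL)$ has dimension two. So Theorem \ref{thm:nondynkin} fails in type $A_1$.
\item The Clifford torus of Example \ref{ex:genus} has an affine quiver, $\lambda\cdot\delta=0$, and nonconstant $W$.
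\end{enumerate}
\end{remark}

\subsection{The graded case}
For graded surfaces the extended mirror gives a uniform answer, which includes the Dynkin quivers and involves no completion. Let $\cD_{\mathrm{sm}}(\tilde\Pi^\lambda)\subset\cD_\fd(\tilde\Pi^\lambda)$ consist of the dg modules over $\Lambda$ whose cohomology is small.

\begin{cor}\label{cor:graded}
Suppose that $X$ and $\bL$ are graded, and that all immersed generators have degree one. For every $Q$ and every $\bb\in H^2(X;\Lambda_+)$,
\[
\cD\Fuk_\bL(X,\bb)\simeq\cD_{\mathrm{sm}}(\tilde\Pi^\lambda).
\]
If $Q$ is Dynkin, the right side is all of $\cD_\fd(\tilde\Pi^\lambda)$.
\end{cor}

\begin{proof}
An operation whose inputs have positive degree has output of degree at least two. So it is determined by Lemmas \ref{lem:rotate} and \ref{lem:period}. Hence $V=V^\lambda$, and $\tA$ is the bounded completion of $\tilde\Pi^\lambda$.

For a brane $E$, the differential of $\tF(E)$ is polynomial. Thus $\tF(E)=M\otimes_{\tilde\Pi^\lambda}\tA$, where $M$ is defined by the same formulas over $\tilde\Pi^\lambda$. The proof of Theorem \ref{thm:ext}, with the uncompleted version of Lemma \ref{lem:division}, shows that $M$ is a cofibrant resolution of $E[-2]$. So the counit $E\otimes^{\mathbf L}_{\tilde\Pi^\lambda}\tA\to E$ is an isomorphism.

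Since branes generate $\cD_\fd(\tA)$, restriction to $\tilde\Pi^\lambda$ is fully faithful on this category. Its image is generated by the small modules, so it is $\cD_{\mathrm{sm}}(\tilde\Pi^\lambda)$. Now apply Theorem \ref{thm:ext}(2), and Theorem \ref{thm:space}(4) in the Dynkin case.
\end{proof}

\begin{remark}
The corollary also holds for the noncompact plumbings of \cite{HLT26}. The change of coordinates in the proof of \cite[Theorem 7.1]{HLT26} brings the Morse model of the core to the form $V^\lambda$. It has complex coefficients and no constant term, so it preserves bounded series and smallness.
\end{remark}

\begin{thebibliography}{AFOOO26}

\bibitem[AFOOO26]{AFOOO26} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem[BGV16]{BGV16} R.~Bocklandt, F.~Galluzzi and F.~Vaccarino, \emph{The Nori-Hilbert scheme is not smooth for 2-Calabi-Yau algebras}, J. Noncommut. Geom. 10 (2016).

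\bibitem[BK25]{BK25} R.~Bocklandt and J.~van de Kreeke, \emph{Deformed mirror symmetry for punctured surfaces}, J. Algebra 672 (2025).

\bibitem[Bre22]{Bre22} E.~Breuillard, \emph{On the joint spectral radius}, in Analysis at Large, Springer, 2022.

\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

\bibitem[CBEG07]{CBEG07} W.~Crawley-Boevey, P.~Etingof and V.~Ginzburg, \emph{Noncommutative geometry and quiver algebras}, Adv. Math. 209 (2007), 274--336.

\bibitem[CBH98]{CBH98} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998), 605--635.

\bibitem[CHL21]{CHL21} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. 271 (2021), no.~1326.

\bibitem[Dav24]{Dav24} B.~Davison, \emph{Purity and 2-Calabi-Yau categories}, Invent. Math. 238 (2024).

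\bibitem[DET18]{DET18} G.~Dimitroglou Rizell, T.~Ekholm and D.~Tonkonog, \emph{Refined disk potentials for immersed Lagrangian surfaces}, arXiv:1806.03722.

\bibitem[Dyc11]{Dyc11} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.

\bibitem[EE07]{EE07} P.~Etingof and C.-H.~Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. 14 (2007), 589--596.

\bibitem[EL19]{EL19} T.~Etg\"u and Y.~Lekili, \emph{Fukaya categories of plumbings and multiplicative preprojective algebras}, Quantum Topol. 10 (2019), 777--813.

\bibitem[FOOO09]{FOOO09} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem[Fuk10]{Fuk10} K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590.

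\bibitem[HLT24]{HLT24} J.~Hu, S.-C.~Lau and J.~Tan, \emph{Mirror construction for Nakajima quiver varieties}, arXiv:2404.16172.

\bibitem[HLT26]{HLT26} H.~Hong, S.-C.~Lau and J.~Tan, \emph{Mirror functor for deformed preprojective algebras}, arXiv:2608.05764.

\bibitem[Kac83]{Kac83} V.~G.~Kac, \emph{Root systems, representations of quivers and invariant theory}, in Invariant Theory, Lecture Notes in Math. 996, Springer, 1983, 74--108.

\bibitem[Laz11]{Laz11} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011), 213--256.

\bibitem[LP90]{LP90} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem[LT26]{LT26} S.-C.~Lau and J.~Tan, \emph{Mirror construction of Hecke correspondence between Nakajima quiver varieties}, arXiv:2601.13555.

\bibitem[Per18]{Per18} A.~Perrier, \emph{Structure of $J$-holomorphic disks with immersed Lagrangian boundary conditions}, arXiv:1808.01849.

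\bibitem[Pos11]{Pos11} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no.~996.

\bibitem[Sei15]{Sei15} P.~Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. 236 (2015), no.~1116.

\end{thebibliography}

\end{document}
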